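# The range of stability for rational curves on a toric variety

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $X$ be a normal complex toric variety, not necessarily compact, with the identity $*$ of its torus as base point. For $D\in\pi_2X$, consider the inclusion
$$I_D:\operatorname{Hol}^*_D(S^2,X)\longrightarrow \operatorname{Map}^*_D(S^2,X)$$
of the holomorphic maps of class $D$ with $f(\infty)=*$ into the continuous ones. A map is *$n$-connected* if it is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$. We ask how highly connected $I_D$ is.

Segal [Se] treated projective space. For non-singular projective $X$, Guest [Gu1, Theorem 4.1] proved that $I_D$ is $d$-connected, where $d=\min d_i$ and the $d_i$ are the intersection numbers of $D$ with the invariant prime divisors. Mostovoy and Munguía-Villanueva [MV] and Kozlowski and Yamaguchi [KY] obtained homology isomorphisms through dimension $(2r-3)d-2$, where $r$ is the least size of a primitive collection. In [KY] the corresponding homotopy statement is proved for $r\ge3$ and conjectured for $r=2$. Related results are those of [BHM] on manifolds with a solvable group action, of [Ba] on the cohomology of spaces of curves on simplicial toric varieties, and of [Be], which gives an equivalence after stabilization, without a range, for smooth projective rationally connected varieties.

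Our first result (Theorem 4.1) settles the non-singular case, including the conjecture of [KY]. *If $X$ is non-singular, the connectivity of $I_D$ is exactly*
$$n(D)=\min_P\ (2|P|-3)(d_P+1)-1,\qquad d_P=\min_{i\in P}d_i,$$
*where $P$ runs over the primitive collections.*

For singular $X$, Guest obtained a range when inserting one ray resolves the singularities, and illustrated how to iterate his method. He also observed that the connectivity need not tend to infinity [Gu2]. We treat all fans. To a fan we attach finitely many cones, called walls, and prove the following (Theorem 5.1 and Corollary 5.3). *For every toric variety, the connectivity of $I_D$ grows at least linearly with the distance from an effective class $D$ to the walls, with an explicit slope. If $D$ is positive on all non-zero effective invariant Cartier divisors, then the connectivity of $I_{kD}$ tends to infinity with $k$ if and only if $D$ lies on no wall.* For compact simplicial $X$, the connectivity is bounded above and below by increasing linear functions of $\min d_i$ (Theorem 5.2). We do not determine its exact value in the singular case.

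One might expect to repair the failure on a wall by discarding some components of $\operatorname{Hol}^*_D$; compare [Gu1, Example 5.5] and the end of [Gu2]. This is not possible in general (Theorem 6.1). *For the tetrahedral complex, a projective toric threefold with six nodes, no component of $\operatorname{Hol}^*_d$ maps $5$-connectedly to $\operatorname{Map}^*_d$ when $d\ge6$.*

Labelled configurations and scanning come from [Se] and [Gu1] (see also [Sa]), and the reduction to symmetric products by forgetting points comes from [GKY]. In the non-singular case we add a codimension count. In the singular case we resolve the labels, rather than the variety, by a bar construction, and then use local cohomology. Bounding the cells of a module in order to prove stability is in the spirit of [GKR], and bar constructions were applied to other spaces of curves in [DaT].

Notation is fixed in §2, and §3 reduces the problem to one about configuration spaces. Non-singular varieties are treated in §4, arbitrary ones in §5, and the tetrahedral complex in §6. An appendix deals with fundamental groups.

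## §2. Toric varieties

We refer to [Fu] for basic facts. Let $\Delta$ be the fan of $X$, with lattice $N$, torus $T=N\otimes\mathbf C^*$, affine charts $U_\sigma$, and primitive ray generators $v_1,\dots,v_u$, where $u\ge1$. Let $N_\sigma$ be the subgroup generated by $\sigma\cap N$.

A *label* is a lattice point of a cone of $\Delta$. A family of labels is *summable* if it lies in one cone. If a summable family has its sum in $\sigma$, then all its members lie in $\sigma$, because cones meet along faces. Write $l'\le l$ if $l=l'+l''$ with $l',l''$ summable. The minimal non-zero labels are called *simple*. They form a finite set $H$, the union of the Hilbert bases of the cones. A *primitive collection* is a minimal set $P$ of indices such that $\{v_i\}_{i\in P}$ is not summable.

Let $\Pi$ be the commutative monoid generated by symbols $[l]$, with $[0]=0$ and $[l]+[l']=[l+l']$ for summable $l,l'$. Let $\Gamma$ be its group completion. There is an evident homomorphism $\Gamma\to N$, and $\operatorname{Hom}(\Gamma,\mathbf Z)$ is the group of support functions, that is, of invariant Cartier divisors.

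For a vector $y$ indexed by $H$, put $[y]=\sum y_h[h]$. For $J\subseteq H$, let $\mathcal C_J\subseteq\Gamma_{\mathbf R}=\Gamma\otimes\mathbf R$ be the cone spanned by the $[h]$ with $h\in J$. The cone $\mathcal C=\mathcal C_H$ is dual to the cone of effective invariant Cartier divisors. We use the same letter for an element of $\Gamma$ and its image in $\Gamma_{\mathbf R}$.

**Definition.** A set $J\subseteq H$ is *full* if, whenever $l$ is the sum of a summable family of elements of $J$ (repetitions allowed), every simple $h\le l$ belongs to $J$. The *walls* are the cones $\mathcal C_J$ with $J\ne H$ full. Fix a norm on $\Gamma_{\mathbf R}$, and let $\delta(D)$ be the distance from $D$ to the union of the walls.

The simple labels on which a non-negative support function vanishes form a full set. Hence the boundary of $\mathcal C$ is a union of walls. Call $J$ *cofinal* if it is contained in no proper full set. We need two facts.

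**(2.1)** There is $\nu\ge1$ such that, for every cofinal $J$, each $[h]$ is a summand of $\nu\sum_{h'\in J}[h']$ in $\Pi$. Indeed, the $h$ which are summands of some multiple of this sum form a full set containing $J$.

**(2.2)** If $\theta\in\mathbf N^H$ and $\delta([\theta])>m\sum_h\|[h]\|$, then $\{h:\theta_h\ge m\}$ is cofinal. Otherwise, deleting the other coordinates of $\theta$ would give a point of a wall too close to $[\theta]$.

*Example 2.3: Simplicial fans.* Let $\varphi_i$ be linear on each cone, with $\varphi_i(v_j)=\delta_{ij}$. The coordinates $d_i=\varphi_i(D)$ identify $\Gamma_{\mathbf R}$ with $\mathbf R^u$, and $\mathcal C$ with the positive orthant. A proper full set omits some $v_i$, and therefore omits every $h$ with $\varphi_i(h)>0$. So the walls make up the boundary of $\mathcal C$, and $\delta(D)=\min d_i$ on $\mathcal C$ for the maximum norm. If $X$ is non-singular, then $H=\{v_1,\dots,v_u\}$ and $\Gamma=\mathbf Z^u$.

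## §3. The configuration space

This section follows the ideas of [Se] and [Gu1]. We give proofs because we make no assumption on projectivity, torsion or connectedness.

A *configuration* is a finitely supported function $\xi$ from $\mathbf C$ to the labels. Let $Q$ be the set of configurations. A basic open set is specified by discs $B_i$ with disjoint closures and labels $l_i$. It consists of the $\xi$ supported in $\bigcup B_i$ whose labels in $B_i$ are summable with sum $l_i$. These sets are contractible, and $\pi_0Q=\Pi$. For $D\in\Gamma$, let $Q_D$ be the subspace on which $\sum_z[\xi(z)]=D$.

A configuration with labels in $\sigma$ is determined by the divisors $\langle m,\xi\rangle$, where $m$ runs over generators of $\sigma^\vee\cap N^*$. In these coordinates the basic open sets are locally compact semialgebraic sets. Addition of configurations, where it is defined, is continuous and proper.

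Each $\xi$ defines a holomorphic map $f_\xi:\mathbf C\to X$ by $f_\xi(w)=\prod_z(w-z)^{\xi(z)}$.

**Proposition 3.1.** *The map $\xi\mapsto f_\xi$ is a homeomorphism from the space of configurations whose labels have sum $0$ in $N$ onto $\operatorname{Hol}^*(S^2,X)$.*

*Proof.* If $f$ is based and holomorphic, the characters of $T$ pull back to rational functions equal to $1$ at $\infty$. Their orders at $z$ define an element of $N$, which lies in $\sigma$ exactly when $f(z)\in U_\sigma$. This gives the bijection. The coordinates above show that $f_\xi$ depends continuously on $\xi$.

Conversely, take small discs $B_i$ about the points $z_i$ of $\xi$, and cones $\sigma_i\ni\xi(z_i)$. A map close to $f_\xi$ sends $\bar B_i$ into $U_{\sigma_i}$, sends the complement of the discs into $T$, and has the same winding numbers on $\partial B_i$ as $f_\xi$. So its configuration lies in the corresponding basic open set. ∎

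Let $A=[1,2]^2\subset\mathbf C$. Choose distinct *sites* $p_h\in\{2\}\times(1,2)$, for $h\in H$. Let $R$ be the space of configurations in $A$ such that $\xi(p_h)$ and $h$ are summable for every $h$. Shrinking $A$ into its interior shows that $R\simeq Q$.

Adding the label $h$ at $p_h$ defines commuting maps $x_h:R\to R$. The map $x_h$ is a homeomorphism onto $Z_h=\{\xi\in R:h\le\xi(p_h)\}$. Write $x^\theta=\prod x_h^{\theta_h}$ and $x_J=\prod_{h\in J}x_h$. Let $R_\infty$ be the mapping telescope of $x_H$. Its initial stage is $R$, and $R_{\infty,D}$ denotes the part of degree $D\in\Gamma$, in the grading which extends that of $R$.

**Lemma 3.2.** *If $[h]$ is a summand of $[\theta]$ in $\Pi$, then $x^\theta:(R,Z_h)\to(R,Z_h)$ is homotopic, as a map of pairs, to a map into $Z_h$.*

*Proof.* We may assume $\theta_h=0$. Shrink the variable configuration into a small half-disc about $p_h$, by an isotopy of embeddings of $A$ which fixes $p_h$ and immediately takes all other points into the interior. Outside the half-disc, deform the added configuration until one of its points has label $h$. Then bring that point to $p_h$ along the boundary. The whole homotopy preserves $Z_h$. ∎

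In particular, each $x_h$ induces a weak equivalence of $R_\infty$. The same proof applies to an additional site on the left side of $A$. So adjoining any fixed configuration on the left also induces a weak equivalence of $R_\infty$.

For intervals $I,I'$ among $[1,2]$, $(-1,2]$ and $(-1,1)$, let $Q[I\times I']$ be the space of finite configurations in $I\times I'$ in which points may disappear through the open sides. Its basic open sets are defined as before, but impose conditions only inside a compact rectangle $K$, obtained by moving the open sides inwards. The discs are required to avoid the moved sides. These open sets are contractible, since the points outside $K$ can be pushed away.

Put $Q^\square=Q[(-1,1)^2]$. The *scanning map* $\operatorname{Sc}:Q\to\Omega^2Q^\square$ sends $\xi$ to the map $w\mapsto(\xi-w)|_{(-1,1)^2}$.

**Proposition 3.3.** *There is a weak equivalence $R_\infty\simeq\Omega^2Q^\square$ which restricts to $\operatorname{Sc}$ on $R$. The space $Q^\square$ is simply connected, and scanning identifies $\Gamma$ with $\pi_2Q^\square$.*

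*Proof.* Put $Q'=Q[(-1,1)\times[1,2]]$, and consider the restriction maps
$$Q[(-1,2]\times[1,2]]\to Q',\qquad Q[(-1,1)\times(-1,2]]\to Q^\square .$$
In the first, impose the conditions at the sites on the total space, and replace it by the telescope of $x_H$. The fibres are then $R_\infty$ and $Q'$, respectively. Both total spaces are weakly contractible, by translation to the left or downwards.

Let $V$ be a basic open set of the base, with rectangle $K$. In the second case, restrict configurations to the open vertical strip spanned by $K$; this does not change the homotopy type of the preimage of $V$. In both cases the preimage is now a product of three spaces, which record the points before $K$, inside $K$, and beyond $K$. The first two factors are contractible, and the third is equivalent to the fibre.

Under this equivalence, the inclusion of the fibre over a point of $V$ adjoins a fixed configuration. On $R_\infty$ this is a weak equivalence, as noted above. On $Q'$ it is homotopic to the identity, since the added points can leave sideways.

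Thus both maps are quasifibrations over every member of a basis, and hence are quasifibrations [DT, Satz 2.2]. We obtain $R_\infty\simeq\Omega Q'$ and $Q'\simeq\Omega Q^\square$. As the contractions were translations, the composite restricts to $\operatorname{Sc}$. Finally, $Q'$ and $Q^\square$ are connected, $\pi_0R_\infty=\Gamma$, and $\operatorname{Sc}$ takes juxtaposition to loop sum. ∎

**Proposition 3.4.** *We have $\pi_2X=\ker(\Gamma\to N)$. For $D$ in this group, $\operatorname{Hol}^*_D(S^2,X)=Q_D$, and $I_D$ is weakly equivalent both to $\operatorname{Sc}:Q_D\to\Omega^2_DQ^\square$ and to $R_D\to R_{\infty,D}$.*

*Proof.* For $0<\epsilon<1$, let $O_\epsilon\subset Q^\square$ be the open set of configurations with no point on $|z|=\epsilon$. Glue the spaces $O_\epsilon\times T$ by
$$t_\epsilon=t_{\epsilon'}\prod_{\epsilon<|z|<\epsilon'}(-z)^{\xi(z)}.$$
This gives a principal $T$-bundle $E\to Q^\square$. Define an equivariant map $e:E\to X$ by $e(\xi,t_\epsilon)=t_\epsilon f_{\xi_\epsilon}(0)$, where $\xi_\epsilon$ is the part of $\xi$ in $|z|<\epsilon$.

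For $\xi\in Q$, the map $\operatorname{Sc}(\xi)$ lifts to $E$ over $\mathbf C$ by
$$t_\epsilon(w)=\prod_{|z-w|>\epsilon}(w-z)^{\xi(z)},$$
and the composite of this lift with $e$ is $f_\xi$. The behaviour of the lift near $\infty$ shows that the boundary map $\pi_2Q^\square\to\pi_1T$ is, up to sign, $\Gamma\to N$. If the labels have sum zero, the lift extends to a based map on $S^2$. It therefore suffices to show that $e$ is a weak equivalence.

The set $e^{-1}(U_\sigma)$ is the part of $E$ over $\{\xi:\xi(0)\in\sigma\}$. By dilating compact families, we see that this base is weakly equivalent to the subspace in which all labels lie in $\sigma$. Apply Proposition 3.3 to the variety $U_\sigma$. Its configuration space has contractible components indexed by $\sigma\cap N$, so the base is a $K(N_\sigma,2)$.

Hence $e^{-1}(U_\sigma)$ is a $K(N/N_\sigma,1)$, with fundamental group generated by the fibre $T$. The same is true of $U_\sigma\supseteq T$. So $e$ is a weak equivalence over each $U_\sigma$. These sets form a finite open cover closed under intersection, so $e$ is a weak equivalence. ∎

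Call a map to a connected space *homologically $n$-connected* if its relative homology vanishes in degrees $\le n$ for every local system on the target. Such a map is $n$-connected if $n\le1$, or if its source has abelian fundamental group. To see this, pull back the universal cover of the target. For $n\geq 2$ the kernel on $\pi_1$ is perfect, hence trivial, and the relative Hurewicz theorem applies.

## §4. The theorem for non-singular toric varieties

**Theorem 4.1.** *Let $X$ be non-singular, and let $D=(d_1,\dots,d_u)\in\pi_2X$ with all $d_i\ge0$. Then $I_D$ is $n(D)$-connected, where*
$$n(D)=\min_P\,(2|P|-3)(d_P+1)-1 .$$
*It is not surjective on $H_{n(D)+1}(\ ;\mathbf Z/2)$. If there are no primitive collections, it is a weak equivalence.*

The next two lemmas will be used again in §5.

**Lemma 4.2.** *Let $p\in\partial A$, and let $B\subset A-\{p\}$ be finite, with $b$ points in the interior of $A$. The inclusion $Sp^{d-1}(A-B)\to Sp^d(A-B)$ which adds $p$ is $(d-1)$-connected. It is a homotopy equivalence if $b<d$. For $d\ge2$, we have $\pi_1Sp^d(A-B)=H_1(A-B)$.*

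*Proof.* Up to homotopy, $Sp^d(A-B)$ is the space of monic polynomials of degree $d$ which vanish at none of $b$ given points. This is the complement of $b$ affine hyperplanes in general position in $\mathbf C^d$. By Hattori's theorem [Ha], evaluation at the $b$ points identifies it up to homotopy with the $d$-skeleton of the torus $(S^1)^b$. All three assertions follow. ∎

**Lemma 4.3.** *Let $Y$ be a finite-dimensional, locally compact, locally triangulable metrizable space, and $(F,Z)$ a compact polyhedral pair. Let $O\subseteq Y\times F$ be open, put $O'=O\cap(Y\times Z)$, and let $\mathcal L$ be a local system on $O$. Suppose that the fibres satisfy $H_k(O_y,O'_y;\mathcal L)=0$ for all $y\in Y$ and $k<a$.*

*(i) Suppose that $Y$ is open in $\mathbf C^n$, and that $H_*(O_y,O'_y;\mathcal L)=0$ outside a semialgebraic set of real codimension at least $c$. Then $H_k(O,O';\mathcal L)=0$ for $k<a+c$.*

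*(ii) Let $q:L\to Y$ be a proper map from a space of the same kind as $Y$. Suppose its fibres are finite complexes with $\tilde H_k=0$ for $k<j-1$, where $\tilde H_{-1}(\emptyset)=\mathbf Z$. Then the cone of*
$$C_*(L\times_YO,\,L\times_YO';\mathcal L)\to C_*(O,O';\mathcal L)$$
*has no homology below degree $a+j$.*

*Proof.* We use dualizing complexes $\omega$ [KS, Chapter III], with homological grading and derived tensor products. Thus $R\Gamma_c(V;\omega\otimes\mathcal L)$ computes $H_*(V;\mathcal L)$ for open $V$.

Let $\omega_{F,Z}$ be the cone of $\omega_Z\to\omega_F$, pulled back to $O$. Put $\mathcal G=R\mathrm{pr}_!(\omega_{F,Z}\otimes\mathcal L)$, where $\mathrm{pr}:O\to Y$ is the projection. By base change, the stalk $\mathcal G_y$ computes $H_*(O_y,O'_y;\mathcal L)$. By the Künneth and projection formulas, $R\Gamma_c(Y;\omega_Y\otimes\mathcal G)$ computes $H_*(O,O';\mathcal L)$.

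In case (i), $\omega_Y=\mathbf Z[2n]$. The homology sheaves of $\mathcal G$ lie in degrees $\ge a$, and they have no compactly supported cohomology above degree $2n-c$. This proves (i).

In case (ii), the cone in question is $R\Gamma_c(Y;\mathcal K\otimes\mathcal G)$, where $\mathcal K$ is the cone of $Rq_*\omega_L\to\omega_Y$. For open $V\subseteq Y$, the complex $R\Gamma_c(V;\mathcal K)$ computes the relative homology of $q^{-1}V\to V$. This vanishes below degree $j$, by the Vietoris–Begle theorem. Now $\mathcal G$ has a resolution, in degrees $\ge a$, by direct sums of sheaves $\mathbf Z_V$ extended by zero. The functor $R\Gamma_c$ has finite cohomological dimension and commutes with direct sums, so (ii) follows. ∎

**Proposition 4.4.** *Let $X$ be non-singular and $D\in\mathbf N^u$. Let $r_i$ be the least size of a primitive collection containing $i$, or $\infty$ if there is none. Then $x_{v_i}:R_D\to R_{D+[v_i]}$ is homologically $\big((2r_i-3)(d_i+1)-1\big)$-connected.*

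*Proof.* A configuration is a $u$-tuple of divisors $(\xi_1,\dots,\xi_u)$. We may require the $\xi_j$ with $j\ne i$ to lie in the interior of $A$, without changing the homotopy type of either space. Let $Y$ be the space of these $(u-1)$-tuples, an open subset of an affine space. Let $F=Sp^{d_i+1}(A)$, and let $Z$ consist of the divisors containing $p_{v_i}$. Our pair then has the form $(O,O')$ of Lemma 4.3.

Call a point of $y\in Y$ *blocking* if its label is not summable with $v_i$. The fibre over $y$ is the pair of Lemma 4.2, with $d=d_i+1$ and with $b$ the number of blocking points. Its homology vanishes below degree $d_i+1$, and vanishes altogether unless $b\ge d_i+1$.

The indices present at a blocking point, together with $i$, contain a primitive collection, and that collection must contain $i$. So at least $r_i-1$ of the divisors meet at each blocking point. The locus $b\ge d_i+1$ therefore has real codimension at least $2(r_i-2)(d_i+1)$. Apply Lemma 4.3(i). ∎

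*Proof of Theorem 4.1.* The map $R_D\to R_{\infty,D}$ is an infinite composite of maps as in Proposition 4.4, with non-decreasing degrees. So $I_D$ is homologically $n(D)$-connected.

Suppose $n(D)\ge2$. The space $Q_D$ is a Zariski open subset of an affine space, so $\pi_1Q_D$ is generated by braids of points with simple labels. A twist of two points with summable labels is trivial. For a primitive collection $\{i,j\}$ we have $d_i,d_j\ge2$, so by Lemma A.1 all twists of a $v_i$-point with a $v_j$-point are equal. Any two distinct generators can therefore be represented on disjoint arcs. Hence $\pi_1Q_D$ is abelian, and $I_D$ is $n(D)$-connected.

For sharpness, choose $P$ attaining the minimum, and put $s=|P|$ and $d=d_P$. Let $X_P=\mathbf C^P-\{0\}$. Its labels are the vectors in $\mathbf N^P$ with some coordinate zero. Forgetting the coordinates outside $P$ is a retraction from the labels of $X$ onto those of $X_P$. It preserves summability, so it gives a commutative square
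$$\begin{array}{ccc}
Q_D(X)&\longrightarrow&\Omega^2_DQ^\square(X)\\
\downarrow&&\downarrow\\
Q_{D|P}(X_P)&\longrightarrow&\Omega^2_{D|P}Q^\square(X_P)\simeq\Omega^2S^{2s-1}.
\end{array}\tag{4.5}$$
The last equivalence comes from the bundle $E\simeq X_P$. The right-hand map is the double loop map of a retraction, so it is surjective on the homology of each component.

The lower left space consists of $s$-tuples of monic polynomials of degrees $d_i$, $i\in P$, with no common root. Division with remainder by the polynomial of least degree shows that it is homotopy equivalent to $\operatorname{Hol}^*_d(S^2,\mathbf CP^{s-1})$.

By Snaith's theorem, $\Omega^2S^{2s-1}$ splits stably as $\bigvee_{j\ge1}D_j$, where $D_j$ is the Thom space of a bundle of rank $(2s-3)j$ over the space of $j$-element subsets of $\mathbf C$. By [CCMM], $\operatorname{Hol}^*_d(S^2,\mathbf CP^{s-1})$ is stably equivalent to $\bigvee_{j\le d}D_j$. Its mod $2$ Betti number in degree $(2s-3)(d+1)=n(D)+1$ is thus strictly smaller than that of $\Omega^2S^{2s-1}$. So the bottom map is not surjective in this degree, and neither is the top map. ∎

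*Example 4.6: The blow-up of $\mathbf CP^m$ at a point, $m\ge2$.* There are two primitive collections, of sizes $m$ and $2$. For curves of degree $d$ meeting the exceptional divisor $e$ times, where $0\le e\le d$, the connectivity is
$$\min\{(2m-3)(d-e+1)-1,\ e\}.$$
The bound in [Gu1] is $\min\{d-e,e\}$, and [KY] gives homology isomorphisms through dimension $\min\{d-e,e\}-2$.

## §5. The theorem in the general case

For a label $l$, let $\Sigma_l$ be the simplicial complex of summable sets $J\subseteq H$ with $\sum_{h\in J}h\le l$. Let $j(l)$ be the least $j$ with $\tilde H_{j-1}(\Sigma_l;\mathbf Z)\ne0$, or $\infty$ if there is none. Then $j(0)=0$, and $j(l)\ge1$ for $l\ne0$. Call $l\neq0$ *critical* if $j(l)<\infty$.

For $l\in\sigma$, the group $\tilde H_{*-1}(\Sigma_l)$ is the degree $l$ part of the Koszul homology of $\mathbf Z[\sigma\cap N]$ on its generators $H\cap\sigma$ (cf. [MS, Chapter 9]). This Koszul homology is a finitely generated abelian group, so there are only finitely many critical labels.

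**Definition.** The polytope $W\subset\Gamma_{\mathbf R}$ is the convex hull of

* the points $[l]/j(l)$, with $l$ critical;
* the points $[y]$, with $y\in\mathbf R^H_{\ge0}$ and $\sum_{h\in\sigma}y_h\le1$ for every $\sigma\in\Delta$.

It contains $0$. Put $\rho=\max_{w\in W}\|w\|$, and let $\delta_0>0$ be the constant of Proposition A.3. Both are independent of $D$.

**Theorem 5.1.** *Let $X$ be any toric variety, and let $D\in\pi_2X$ lie in $\mathcal C$. If $k\ge0$ is an integer such that $D-kW$ meets no wall, then $I_D$ is homologically $(k+1-|H|)$-connected. If also $\delta(D)\ge\delta_0$, it is $(k+1-|H|)$-connected. In particular, its connectivity is at least $\delta(D)/\rho-|H|$ whenever $\delta(D)\ge\delta_0$.*

For a simplicial fan we can be more precise. Put
$$H_i=\{h\in H:\varphi_i(h)>0\},\qquad s_i=\sum_{h\in H}\varphi_i(h),\qquad\lambda_i=\max_W\varphi_i .$$

**Theorem 5.2.** *Let $X$ be simplicial, and let $D\in\pi_2X$ with all $d_i\ge0$.*

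*(i) The map $I_D$ is homologically $n$-connected for*
$$n=\min_i\left(\left\lceil\frac{d_i+s_i}{\lambda_i}\right\rceil-|H_i|\right).$$
*It is $n$-connected if $\delta(D)\ge\delta_0$.*

*(ii) Let $\ell\ge1$ be an integer such that every $\ell\varphi_i$ is integral on labels, and let $p$ be an odd prime not dividing $\ell$. For each primitive collection $P$, the connectivity of $I_D$ is less than $2|P|(\ell d_P+p)$.*

If $X$ is compact, every $i$ belongs to a primitive collection, since $v_i$ does not lie in a cone containing $-v_i$. The connectivity then has exact order of growth $\min d_i$.

**Corollary 5.3.** *Let $X$ be any toric variety, and let $D\in\pi_2X$ lie in the interior of $\mathcal C$. The following are equivalent:*

*(a) $D$ lies on no wall;*

*(b) the connectivity of $I_{kD}$ grows at least linearly with $k$;*

*(c) the connectivity of $I_{kD}$ tends to infinity;*

*(d) $\operatorname{Hol}^*_{kD}(S^2,X)$ is connected for all large $k$.*

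To prove these results, we first choose coefficients compatible with all the $x_h$. The monoid $\mathbf N^H$ acts on $R$ and $R_\infty$. The two homotopy orbit spaces are equivalent, because $x_H$ induces a map homotopic to the identity on the first. Pull back the universal cover of this orbit space to a covering $\tilde R\to R$. The action lifts to $\tilde R$, and the telescope of $x_H$ on $\tilde R$ is the corresponding covering of $R_\infty$.

Since $\mathbf N^H$ acts on $R_\infty$ by weak equivalences, $R_\infty$ is the homotopy fibre of the map from the orbit space to $B\mathbf N^H\simeq(S^1)^H$. So the fundamental group of each component of $R_\infty$ injects into that of the orbit space. Our covering of $R_{\infty,D}$ is therefore a non-empty union of universal covers.

Let $S=\mathbf Z[x_h:h\in H]$ and $\mathcal A=C_*(\tilde R)$, a complex of $\Gamma$-graded $S$-modules. By Proposition 3.4, $I_D$ is homologically $n$-connected exactly when the cone of
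$$\mathcal A_D\to\mathcal A[x_H^{-1}]_D$$
has no homology in degrees $\le n$.

Write $S(-w)[k]$ for the free module on a generator of weight $w\in\Gamma$ and homological degree $k\ge0$. Call a complex *$W$-cellular* if it can be built from those $S(-w)[k]$ with $w\in kW$, using direct sums, extensions, mapping cones, increasing unions and quasi-isomorphisms.

**Proposition 5.4.** *The complex $\mathcal A$ is $W$-cellular.*

*Proof.* *First step: a resolution.* For $\theta\in\mathbf N^H$ put $Sp^\theta=\prod_hSp^{\theta_h}(A)$. An element $\eta=(\eta_h)$ of $\coprod_\theta Sp^\theta$ determines a configuration $\bar\eta=\sum h\,\eta_h$, provided the labels at each point are summable.

Let $B_p$ be the space of tuples $(\eta,\eta_1,\dots,\eta_p,\zeta_0)$ such that

* $\eta$ and the $\eta_i$ lie in $\coprod_\theta Sp^\theta$, the $\eta_i$ are non-zero, and $\zeta_0\in R$;
* the sum $\bar\eta+\bar\eta_1+\dots+\bar\eta_p+\zeta_0$ is defined and lies in $R$.

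Adding adjacent entries defines face maps $\partial_0,\dots,\partial_p$. The total sum is an augmentation $B_\bullet\to R$. It is equivariant when $\mathbf N^H$ acts on the first entry.

The map from the realization of $B_\bullet$ to $R$ is proper and locally semialgebraic. Its fibre over $\xi$ is the order complex of the finite poset $\{\eta:\bar\eta\le\xi\}$, which has a least element. By the Vietoris–Begle theorem we may replace $\mathcal A$ by the total chain complex of $B_\bullet$. Here and below, coefficients are pulled back from the covering $\tilde R\to R$.

*Second step: a filtration.* Let the *length* of a configuration be the largest number of simple labels into which its labels can be decomposed. The configurations of length $\le m$ form an open, finite-dimensional subset of $R$.

Filter the total complex by the length of
$$\zeta=\bar\eta_1+\dots+\bar\eta_p+\zeta_0 .$$
The face $\partial_0$ strictly lowers this length. The other faces preserve both $\eta$ and $\zeta$. We obtain an exhaustive filtration by complexes of $S$-modules.

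Let $Y_{m,w}\subseteq R_w$ be the subset of length $\le m$. Let $\mathcal A_{m,w}$ be the total complex formed from the tuples with $\zeta\in Y_{m,w}$, with $\partial_0$ omitted from the differential. The $m$-th quotient of the filtration is $\bigoplus_w\mathcal A_{m,w}/\mathcal A_{m-1,w}$. It is enough to show that each $\mathcal A_{m,w}$ is $W$-cellular.

This complex is graded by the multidegree $\theta\in\mathbf N^H$ of $\eta$. Filter a free resolution of it by the total degree $|\theta|$ of the generators. The quotients are sums of complexes
$$S(-w-[\theta])\otimes_{\mathbf Z}\mathrm{Kos}_\theta,$$
where $\mathrm{Kos}_\theta$ is a complex of free abelian groups quasi-isomorphic to the degree $\theta$ part of the Koszul complex of $\mathcal A_{m,w}$ on the $x_h$. So it suffices to prove that
$$H_k(\mathrm{Kos}_\theta)\ne0\quad\Longrightarrow\quad w+[\theta]\in kW.\tag{$*$}$$

*Third step: proof of $(*)$.* Choose a cone $\sigma$ for which $a=\sum_{h\in\sigma}\theta_h$ is largest. Then $[\theta]\in aW$. Let $j$ be the minimum of $\sum_zj(\zeta(z))$ over $\zeta\in Y_{m,w}$. If $j$ is finite, then $w\in jW$. Since $W$ is convex and contains $0$, it is enough to show that $\mathrm{Kos}_\theta$ has no homology below degree $a+j$.

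We need only prove this for the Koszul complex on the variables $x_h$ with $h\in\sigma$, for arbitrary values of the remaining coordinates of $\theta$. The other variables contribute iterated mapping cones, which preserve such a bound. Put
$$Y=Y_{m,w}\times\prod_{h\notin\sigma}Sp^{\theta_h}(A),\qquad F=\prod_{h\in\sigma}Sp^{\theta_h}(A).$$
Let $Z\subseteq F$ be the set where $p_h\in\eta_h$ for some $h\in\sigma$. Let $O\subseteq Y\times F$ be the open set where $\bar\eta+\zeta$ is defined and lies in $R$.

The tuples $(\eta_1,\dots,\eta_p,\zeta_0)$ with $p\ge1$ form a semi-simplicial space over $Y_{m,w}$. Let $L\to Y$ be the pull-back of its realization. By the Mayer–Vietoris sequence for the subpolyhedra $\{p_h\in\eta_h\}$, our partial Koszul complex is quasi-isomorphic to the cone in Lemma 4.3(ii). We check the two hypotheses of that lemma.

The fibre of $L\to Y$ is the order complex of $\{\eta'\ne0:\bar\eta'\le\zeta\}$. Reducing all non-zero multiplicities to $1$ deformation retracts it onto the join of the complexes $\Sigma_{\zeta(z)}$. Its reduced homology therefore vanishes below degree $j-1$.

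Next take $y\in Y$ with $O_y\ne\emptyset$, and let $\xi\in R$ be the sum of the entries of $y$. Let $B$ be the union of the support of $\xi$ and the sites. Call $J\subseteq H\cap\sigma$ *admissible at $z\in B$* if $J$ and $\xi(z)$, together with $h'$ when $z=p_{h'}$, lie in one cone. A point of $F$ belongs to $O_y$ exactly when $\{h\in\sigma:z\in\eta_h\}$ is admissible at every $z\in B$. Hence $O_y$ is the union of the open sets
$$\prod_{h\in\sigma}Sp^{\theta_h}\big(A-\{z\in B:h\notin J_z\}\big),$$
over all choices of admissible sets $J_z$ such that $h\in J_{p_h}$ for $h\in\sigma$.

This finite family is closed under intersection. Relative to $Z$, each member is a product of $(\theta_h-1)$-connected pairs, by Lemma 4.2. It is thus equivalent to a relative CW complex with cells of dimension $\ge a$. The Mayer–Vietoris sequence shows that $(O_y,O'_y)$ has no homology below degree $a$, for any local coefficients. Lemma 4.3(ii) now gives $(*)$. ∎

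The next lemma is a variant of the usual convexity argument for the cohomology of toric line bundles (cf. [Fu, §3.5]).

**Lemma 5.5.** *Let $K\subseteq\mathcal C$ be a non-empty polytope. Put $\mathcal J=\{J\subseteq H:\mathcal C_J\cap K\ne\emptyset\}$, and let $\mathfrak a\subseteq S$ be generated by the $x_J$ with $J\in\mathcal J$. Then the local cohomology $H^i_{\mathfrak a}(S)$ vanishes for $i>|H|$. In any multidegree $\alpha\in\mathbf Z^H$ with $[\alpha]\in K$, it vanishes for all $i$.*

*Proof.* Let $J_-=\{h:\alpha_h<0\}$. In degree $\alpha$, the extended Čech complex on the $x_J$ has a generator for each subfamily of $\mathcal J$ whose union contains $J_-$. It is acyclic if $J_-=\emptyset$. Otherwise $H^i_{\mathfrak a}(S)_\alpha=\tilde H^{i-2}(\Lambda)$, where $\Lambda$ is the complex of subfamilies whose union does not contain $J_-$.

Cover $\Lambda$ by the simplices $\{J\in\mathcal J:h\notin J\}$, for $h\in J_-$. The nerve is $\{J'\subseteq J_-:H-J'\in\mathcal J\}$. It has at most $|H|$ vertices, which proves the first assertion.

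Let $\Theta=\{y\in\mathbf R_{\ge0}^H:[y]\in K\}$, a non-empty convex polyhedron. The same complex is the nerve of the family of faces $\Theta\cap\{y_h=0\}$, for $h\in J_-$. If $[\alpha]\in K$, move each $y\in\Theta$ straight towards $\alpha$ until a coordinate in $J_-$ vanishes. This deformation retracts $\Theta$ onto the union of those faces. So $\Lambda$ is contractible. ∎

*Proof of Theorem 5.1.* Put $K=D-kW$. It is convex, contains $D$, and misses the boundary of $\mathcal C$, so $K\subseteq\mathcal C$. Take $\mathcal J$ and $\mathfrak a$ as in Lemma 5.5. Since $K$ misses the walls, every $J\in\mathcal J$ is cofinal.

For cofinal $J$, (2.1) and Lemma 3.2 show that $x_J^\nu$ annihilates the homology of the cone of each $x_h$ on $\mathcal A$. Hence $\mathcal A[x_J^{-1}]\to\mathcal A[x_H^{-1}]$ is a quasi-isomorphism. Applying this to each term of the Čech complex gives an exact triangle
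$$R\Gamma_{\mathfrak a}\mathcal A\to\mathcal A\to\mathcal A[x_H^{-1}].$$

Consider a cell $S(-w)[k']$ with $w\in k'W$. If $k'\le k$, then $D-w\in K$, and the local cohomology of the cell vanishes in weight $D$. If $k'>k$, its local cohomology lies in homological degrees $\ge k+1-|H|$. By Proposition 5.4, $(R\Gamma_{\mathfrak a}\mathcal A)_D$ has no homology below degree $k+1-|H|$. This proves the homological assertion.

Proposition A.3 gives the homotopical assertion. For the last statement, take $k=\lceil\delta(D)/\rho\rceil-1$. ∎

*Proof of Theorem 5.2.* (i) Let $\mathfrak a_i=(x_h:h\in H_i)$. For $h\in H_i$, the element $[v_i]$ is a summand of a multiple of $[h]$. By Lemma 3.2, $x_h$ acts nilpotently on the homology of the cone of $x_{v_i}$, and hence on that of the cone of any power of $x_{v_i}$. Therefore $R\Gamma_{\mathfrak a_i}\mathcal A\simeq R\Gamma_{(x_{v_i})}\mathcal A$. The latter is the fibre of $\mathcal A\to\mathcal A[x_{v_i}^{-1}]$.

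The local cohomology $H^*_{\mathfrak a_i}(S)$ is concentrated in degree $|H_i|$, and in weights with $\varphi_i\le-s_i$. So a cell $S(-w)[k]$ can contribute in a weight $D'$ with $\varphi_i(D')=d_i$ only if
$$k\lambda_i\ge\varphi_i(w)\ge d_i+s_i .$$
It then contributes in homological degree $k-|H_i|\ge n$. Thus the cone of $\mathcal A_{D'}\to\mathcal A[x_{v_i}^{-1}]_{D'}$ has no homology in degrees $\le n$.

Now invert $x_{v_1},\dots,x_{v_u}$ in turn. In weight $D$, the $i$-th step is a direct limit of maps of the kind just considered. The set $\{v_1,\dots,v_u\}$ is cofinal, so the result is quasi-isomorphic to $\mathcal A[x_H^{-1}]$. This proves (i), again using Proposition A.3 for the homotopical assertion.

(ii) Put $s=|P|$. Form the square (4.5) using the map of labels $l\mapsto(\ell\varphi_i(l))_{i\in P}$. Precomposing this map with $(a_i)\mapsto\sum a_iv_i$ gives multiplication by $\ell$ on the labels of $X_P$. The induced map on $Q^\square(X_P)$ is covered on $E$ by $(\xi,t)\mapsto(\ell\xi,t^\ell)$, which corresponds under $e$ to $(z_i)\mapsto(z_i^\ell)$. This self-map of $X_P\simeq S^{2s-1}$ has degree $\ell^s$, so it is a $p$-local equivalence. Hence the right-hand map of (4.5) is surjective on mod $p$ homology.

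The lower left space is equivalent to $\operatorname{Hol}^*_{\ell d_P}(S^2,\mathbf CP^{s-1})$, a manifold of real dimension $2s\ell d_P$. On the other hand, $H_*(\Omega^2S^{2s-1};\mathbf Z/p)$ contains a polynomial algebra on a class of degree $2(s-1)p-2$. So $I_D$ fails to be surjective on homology in some degree less than $2s(\ell d_P+p)$. ∎

*Proof of Corollary 5.3.* Since $\delta(kD)=k\delta(D)$, Theorem 5.1 shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (d).

Suppose that $D\in\mathcal C_J$ with $J\ne H$ full. For all sufficiently divisible $k$, we can write $kD=[\theta]=[\theta']$ in $\Gamma$, where $\theta\in\mathbf N^H$ is supported on $J$ and every $\theta'_h$ is a positive integer. By fullness, the configurations whose labels decompose into elements of $J$ form an open and closed subset of $Q$. This subset contains $x^\theta\emptyset$ but not $x^{\theta'}\emptyset$. So (d) fails. ∎

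*Example 5.6: The quadric cone $P(1,1,2)$.* Here $H=\{v_1,v_2,v_3,\frac12(v_1+v_2)\}$. The only critical label is $v_1+v_2$, with $j=1$, and every $\lambda_i$ equals $1$. For $D=(g,g,2g)$, Theorem 5.2 gives $n=\lfloor g\rfloor$. The value in [Gu1, Example 5.3] is $\lfloor2g/3\rfloor$.

*Example 5.7: The weighted projective plane $P(1,2,3)$.* Take $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(-2,-3)$ and $D=(2d,3d,d)$. The other simple labels are $(-1,-1)$, $(0,-1)$ and $(-1,-2)$. The two singular charts are the cones over a conic and a twisted cubic. Their equations and syzygies give $(\lambda_i)=(\frac43,1,\frac43)$. Also $(s_i)=(2,\frac32,\frac52)$ and $(|H_i|)=(3,2,4)$. For large $d$ we obtain $n=\lceil(6d-17)/8\rceil$. The value in [Gu1, Example 5.4] is $\lfloor2d/5\rfloor$.

## §6. The tetrahedral complex

Let $N$ be generated by $a_1,\dots,a_4$, subject to $\sum a_i=0$, and put $b_i=-a_i$. These eight vectors are the vertices of a cube. The fan over its faces defines the tetrahedral complex $X$, which is the threefold $z_0z_1=z_2z_3=z_4z_5$ in $\mathbf CP^5$.

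The simple labels are the eight vertices, and the only non-summable pairs among them are $\{a_i,b_i\}$. The monoid $\Pi$ has the relations
$$[a_i]+[a_j]=[b_k]+[b_l],\qquad\{i,j,k,l\}=\{1,2,3,4\}.$$
Put $e_i=[a_i]+[b_i]$. In $\Pi$ we have $e_i+e_j=\sum_k[a_k]=\sum_k[b_k]$ for all $i\ne j$. It follows that the $e_i$ have a common image in $\Gamma$, which generates $\pi_2X\cong\mathbf Z$.

An element of $\Pi$ with image $0$ in $N$ is a sum of elements $e_i$. By the relation just noted, all sums of $d$ such elements which involve at least two different indices are equal. So for $d\ge2$ the space $\operatorname{Hol}^*_d(S^2,X)$ has five components. Four of them, the classes $de_i$, are copies of $\operatorname{Hol}^*_d(S^2,\mathbf CP^1)$. We call the fifth the *main component*. (This count, and the absence of torsion in $\pi_2X$, differ from the values recorded in [Gu1, Example 5.5].)

**Theorem 6.1.** *Let $d\ge6$. On the main component, $I_d$ is not injective on $H_4(\ ;\mathbf Q)$. On each of the other components, it is not injective on $H_1(\ ;\mathbf Q)$.*

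*Proof.* Consider configurations all of whose labels are multiples of $a_1$ or of $b_1$, apart from certain exceptional points.

* $Y$ consists of those with one exceptional point, labelled $ma_1+b_2$ for some $m\ge1$.
* $Y'$ consists of those with one exceptional point, labelled $mb_1+a_2$ for some $m\ge1$.
* $Y''$ consists of those with one exceptional point of each kind.

A label $\ge a_1$ is never summable with a label $\ge b_1$, so these sets are closed in $Q$.

Near $Y''$, all labels lie in the non-singular cones spanned by $\{a_1,b_2\}$ and by $\{b_1,a_2\}$. There $Q$ is a complex manifold. Its coordinates are the monic polynomials $f,g$ recording the $a_1$'s and the $b_1$'s, and the positions $s,t$ of $b_2$ and $a_2$. The set $Y''$ is cut out transversally by $f(s)=g(t)=0$. Its Thom class defines an element $\mu\in H^4(Q)$. In the same way, $Y$ and $Y'$ are smooth hypersurfaces in the manifold part of $Q$.

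Write juxtaposition of configurations as a product. Let $\langle l,l'\rangle$ be the loop in which a point labelled $l$ circles a point labelled $l'$. Let a point $a_1$ circle the pair $b_1,b_2$, while that pair merges and then splits into $a_3,a_4$. This gives a homology
$$\langle a_1,b_1\rangle b_2+\langle a_1,b_2\rangle b_1\ \sim\ \langle a_1,a_3\rangle a_4+\langle a_1,a_4\rangle a_3$$
which avoids $Y$. The last three loops bound discs, obtained by letting the two points collide. Only the first of these discs meets $Y$, and it does so once, transversally. We obtain a $2$-chain $\kappa$ which meets $Y$ exactly once and satisfies
$$\partial\kappa=\langle a_1,b_1\rangle b_2 .$$

Let $\gamma$ be a path $b_2a_1b_1\to a_1a_3a_4\to b_2a_4b_4$, in which the only collisions are those given by $b_1+b_2=a_3+a_4$ and $a_1+a_3=b_2+b_4$. With the appropriate sign,
$$c=\kappa\,a_1b_1-\kappa\,a_4b_4\pm\langle a_1,b_1\rangle\times\gamma$$
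is a $2$-cycle in the component $2e_1+[b_2]$. It meets $Y$ exactly once, transversally. Interchanging the letters $a$ and $b$ gives a $2$-cycle $c'$ in the component $2e_1+[a_2]$, which meets $Y'$ in the same way.

Now put
$$z_1=c\,c'\,(a_1b_1)^{d-6}\,a_1b_1,\qquad z_2=c\,c'\,(a_1b_1)^{d-6}\,a_3b_3 .$$
These are $4$-cycles in the main component of degree $d$. Comparing total labels in $N/\mathbf Za_1$ shows that a point of $z_1$ lies in $Y''$ exactly when its first factor lies in $Y$ and its second lies in $Y'$. Hence $\mu(z_1)=\pm1$. The cycle $z_2$ avoids $Y''$, so $\mu(z_2)=0$.

But $e_1=e_3$ in $\Gamma$, so $z_1$ and $z_2$ become homologous in $R_\infty$. By Proposition 3.4, $z_1-z_2$ is a non-zero rational class in the kernel of $I_d$.

On the component $de_1$, the loop $\langle a_1,b_1\rangle(a_1b_1)^{d-1}$ is detected by the resultant of $f$ and $g$. It bounds in $R_\infty$, because of $\kappa$. The other three components follow by symmetry. ∎

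## Appendix: $\pi_1Q_D$

Call a configuration *simple* if all its non-zero labels are simple. A loop of simple configurations is a coloured braid. Coloured braids are generated by full twists about arcs joining two points, and by half twists about arcs joining two points with equal labels. If the two labels are summable, such a twist is trivial in $\pi_1Q$, since the points may be merged.

**Lemma A.1.** *Suppose that two distinct labels $h,h'$ each occur at least twice in a simple configuration $\xi$. Then all full twists about arcs joining an $h$-point to an $h'$-point are equal in $\pi_1(Q,\xi)$.*

*Proof.* Such a twist can be performed by moving only the $h$-point. It then comes from the fundamental group of a symmetric product of the complement of the points not labelled $h$. By Lemma 4.2, it depends only on which $h'$-point is encircled. By symmetry, it depends only on the $h$-point. So it depends on neither. ∎

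**Lemma A.2.** *Juxtaposition with $\xi$ defines a homomorphism $\pi_1(Q,\xi)\to\pi_1(Q,\xi\xi)$ with abelian image.*

*Proof.* We may take $\xi$ simple. Let $\alpha,\beta\in\pi_1(Q,\xi)$. By Lemma A.1, every coloured braid of $\xi\xi$ can be represented in $\pi_1Q$ by a braid of the second copy alone. It therefore commutes with $\alpha\xi$. The braid which exchanges the two copies conjugates $\alpha\xi$ to $\xi\alpha$. Hence $\alpha\xi=\xi\alpha$, and this commutes with $\beta\xi$. ∎

**Proposition A.3.** *There is $\delta_0>0$ such that, if $D\in\Gamma$ and $\delta(D)\ge\delta_0$, then every component of $Q_D$ has abelian fundamental group.*

*Proof.* We work in $R$, and call the configurations $x^\theta\emptyset$ *parked*. Every component contains one.

The monoids $\sigma\cap N$ are finitely presented. So there is $m\ge2$ such that any two decompositions of a label into simple labels are linked by substitutions with at most $m$ terms on each side. Define a *step* to be a path $x^\tau\circ\gamma$, where $\gamma$ joins $x^\alpha\emptyset$ to $x^\beta\emptyset$ and $|\alpha|,|\beta|\le m$.

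*Every loop at a parked configuration is homotopic to a product of steps.* Simple configurations are dense and the basic open sets are contractible. Hence the loop is a product of motions of simple configurations and of substitutions, each performed in a small disc. During a substitution, the points not involved may be moved to their sites, avoiding the disc. This turns the substitution into a step, preceded and followed by motions.

What remains are coloured braids at parked configurations. Arrange their points on a vertical line near the sites. The standard generating twists then move only two points each, while the others may stay parked. So they too are steps.

*If $\theta_h>0$ and $\delta([\theta])$ exceeds a suitable constant $\delta_1$, then $\pi_1(Z_h,x^\theta\emptyset)\to\pi_1(R,x^\theta\emptyset)$ is surjective.* Write a loop as a product of steps $x^{\tau_i}\circ\gamma_i$. Each $[\tau_i]$ is within a bounded distance of $[\theta]$. By (2.2), we can choose $\delta_1$ so that every set
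$$J_i=\{h':(\tau_i)_{h'}\ge3\nu\}$$
is cofinal. Put $y_i=x_{J_i}^\nu$.

The $i$-th step lies in $y_iR$. Its junction with the next step lies in $y_iy_{i+1}y_iR$. By (2.1) and Lemma 3.2, this junction can be joined within $y_iy_{i+1}R$ to a point of $y_iy_{i+1}Z_h$. The base point already lies in $y_iZ_h$ for the first and the last $i$.

After inserting these connecting paths and their inverses, the loop becomes a product of paths $y_i\circ\gamma'_i$, where $\gamma'_i$ has both ends in $Z_h$. By Lemma 3.2, each of these is homotopic, relative to its ends, to a path in $Z_h$. This proves the claim.

Finally, let $[\theta]=D$ and put $\theta'=\lfloor\theta/2\rfloor$. We can pass from $\theta'$ to $\theta$ by raising one coordinate at a time, while staying within a bounded distance of the segment $\{t\theta:\frac12\le t\le1\}$. Since $\delta(tD)=t\delta(D)$, the claim applies at every stage once $\delta(D)$ exceeds a constant $\delta_0$. Then
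$$x^{\theta-\theta'}:\pi_1(R,x^{\theta'}\emptyset)\to\pi_1(R,x^\theta\emptyset)$$
is surjective. It factors through $x^{\theta'}$, so its image is abelian by Lemma A.2. ∎
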